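\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ein}{\boldsymbol{e}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{A short existence proof for skyrmions in a fourth-order model of frustrated ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
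\maketitle

\begin{abstract}
X.~Li recently proved that the fourth-order energy of a planar frustrated ferromagnet has minimizers of degree $\pm1$ for every applied field $H>1/4$, and that minimizing sequences are precompact in $H^2$ up to translations. We give a short proof of the full statement. Its main step is a lower bound for the energy that is linear in the degree and stays positive at $H=1/4$. The bound holds because the Helmholtz operator is coercive on nonnegative functions, as an integration by parts shows. The proof uses no sphere-valued cutoffs, Bessel functions or numerical estimates of integrals.
\end{abstract}

\section{Introduction and main results}

A magnetic skyrmion is a localized planar spin texture of nonzero topological degree. In chiral magnets it is stabilized by the Dzyaloshinskii--Moriya interaction \cite{Melcher2014}, and in frustrated magnets by competing exchange interactions \cite{Leonov2015,LinHayami2016}. For the second mechanism, Lin and Hayami \cite{LinHayami2016} derived the continuum energy
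\[
E_H(\m)=\int_{\R^2}\Big(\frac12|\Delta\m|^2-\frac12|\nabla\m|^2+H(1-m_3)\Big)\dif x,
\]
in which $H>0$ is the applied field. It is defined on
\[
\cA=\{\m:\R^2\to\St,\ \m-\ein_3\in H^2(\R^2;\R^3)\}.
\]
Maps in $\cA$ are continuous and tend to $\ein_3$ at infinity, so they have a degree
\[
Q(\m)=\frac1{4\pi}\int_{\R^2}q(\m)\dif x\in\Z,\qquad q(\m)=\m\cdot\partial_1\m\times\partial_2\m .
\]
Let $\cA_d=\{\m\in\cA:\ Q(\m)=d\}$ and $I_d(H)=\inf_{\cA_d}E_H$. Following Li \cite{Li2026}, we work with the rescaled quantities
\[
\cF_\eps(\n)=\frac12\int_{\R^2}\big(|\Delta\n|^2+|\n-\ein_3|^2-\eps|\nabla\n|^2\big)\dif x,
\qquad \widehat I_d(\eps)=\inf_{\cA_d}\cF_\eps ,
\]
for $0\le\eps\le2$. Since $|\n-\ein_3|^2=2(1-n_3)$, we have
\begin{equation}\label{eq:scaling}
E_H(\m)=\sqrt H\,\cF_\eps(\n)\qquad\text{when } \eps=H^{-1/2} \text{ and } \m(x)=\n(H^{1/4}x).
\end{equation}
A reflection of the plane shows that $\widehat I_d=\widehat I_{-d}$, so of the two unit degrees we consider only $-1$. Our purpose is to give a simpler proof of the following result.

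\begin{theorem}[{Li \cite[Theorem 1.1]{Li2026}}]\label{thm:existence}
Let $0\le\eps<2$. Then $\widehat I_{-1}(\eps)$ is attained. For every minimizing sequence $(\n_k)\subset\cA_{-1}$ there are points $a_k\in\R^2$ and a minimizer $\n_*\in\cA_{-1}$ such that, along a subsequence,
\[
\n_k(a_k+\cdot)-\ein_3\longrightarrow\n_*-\ein_3\quad\text{strongly in }H^2(\R^2;\R^3).
\]
If $\eps>0$ and $H=\eps^{-2}$, each minimizer $\n_*$ gives a minimizer $\n_*(H^{1/4}\,\cdot)$ of $E_H$ in $\cA_{-1}$. Thus $I_{-1}(H)$ is attained whenever $H>1/4$.
\end{theorem}

The difficulty is that a minimizing sequence might break into pieces of other degrees. Harland's bound \cite{Harland2019}, $\cF_\eps\ge\frac{16\pi}3(2-\eps)|Q|$, is too weak to exclude this when $\eps$ is close to $2$. Li uses a circle-mean formula for the inhomogeneous Helmholtz equation to show that each piece of nonzero degree costs at least a constant $b_*\approx4.87$, defined through the minimum of the Bessel function $J_0$. Decimal estimates of that minimum and of three integrals then place a trial map below $2b_*$ at $\eps=2$. The pieces are produced from the dichotomy alternative of Lions \cite{Lions1984} by a sphere-valued $H^2$ cutoff adapted from \cite{LinYang2004}. Bacho and Melcher \cite{BachoMelcher2026} also use such cutoffs in the three-dimensional model, where they obtain minimizers of unit Hopf charge for large $H$.

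We replace the fixed cost $b_*$ by a cost proportional to the degree.

\begin{theorem}\label{thm:linear}
For all $0\le\eps\le2$ and $\n\in\cA$,
\[
\cF_\eps(\n)\ge\gamma_\eps|Q(\n)|,\qquad \gamma_\eps:=\frac{16\pi}{15}+4\pi(2-\eps).
\]
In particular, $E_{1/4}(\m)\ge\frac{8\pi}{15}|Q(\m)|$ for all $\m\in\cA$.
\end{theorem}

To our knowledge, a linear bound at $H=1/4$ is new. It rests on the sign of $1-n_3$: the operator $\Delta+1$ is not bounded below in $L^2$, but it is bounded below on nonnegative functions.

Linearity also shortens the rest of the proof. Integers different from $\pm1$ can add up to $-1$ only if their absolute values add up to at least $5$. It therefore suffices to find a trial map with energy below $5\gamma_\eps$, and a rational map with elementary integrals does this. Finally, we take the pieces to be weak limits of translates. These are automatically sphere-valued, so no map has to be cut off.

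Several of the tools are borrowed. Completing the square in the energy, and combining $\n\cdot\Delta\n=-|\nabla\n|^2$ with a weighted degree formula, are steps in \cite{Harland2019}. The particular form \eqref{eq:residual} below, and the plan of bounding its first term independently of $\eps$, come from \cite{Li2026}. Extracting weak limits of translates is standard \cite{Lions1984,Gerard1998}. Locating a piece of unit degree in a finite splitting is the method of Lin and Yang \cite{LinYang2007}. The integration by parts in Lemma~\ref{la:positive} is familiar from estimates for roots of nonnegative functions and from entropy estimates for fourth-order diffusions \cite{LionsVillani1995,DGG1998,JungelMatthes2006}.

\begin{remark}
\begin{enumerate}[(1)]
\item Theorem~\ref{thm:linear} is stronger than Harland's bound exactly when $\eps>6/5$. Compared with Li's bound $b_*+4\pi(2-\eps)|Q|$, it is weaker for $|Q|=1$ and stronger for $|Q|\ge2$.
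\item Li also studies the threshold $H=1/4$ and the limit $H\to\infty$, and we do not reprove those results. The strong-field theorems \cite[Theorems 1.3 and 1.4]{Li2026} depend on the cutoff and circle-mean arguments only through Theorem~\ref{thm:existence}, so the present proof can be used there as well.
\end{enumerate}
\end{remark}

Section~\ref{sec:proof} contains the proofs. We decompose bounded sequences in Section~\ref{sec:profiles}, prove Theorem~\ref{thm:linear} and the upper bound in Section~\ref{sec:binding}, and deduce Theorem~\ref{thm:existence} in Section~\ref{sec:attainment}.

\section{Existence via weak limits}\label{sec:proof}

We begin with standard facts about the energy and the degree. Throughout, $\norm{\cdot}$ is the norm of $L^2(\R^2)$, integrals without a domain are over $\R^2$, and $B_r(x)$ is the open disk of radius $r$ about $x$, with $B_r=B_r(0)$.

Put $\cR(\n)=\Delta\n+\n-\ein_3$. Because $\int(\n-\ein_3)\cdot\Delta\n\dif x=-\norm{\nabla\n}^2$, the energy can be written with a nonnegative density:
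\begin{equation}\label{eq:residual}
\cF_\eps(\n)=\int e_\eps(\n)\dif x,\qquad
e_\eps(\n):=\frac12|\cR(\n)|^2+\Big(1-\frac\eps2\Big)|\nabla\n|^2 .
\end{equation}
As a quadratic form in $\n-\ein_3$, $2\cF_\eps$ has Fourier symbol $|\xi|^4-\eps|\xi|^2+1$, which lies between $(1-\eps/2)(1+|\xi|^4)$ and $1+|\xi|^4$. For $\eps<2$, therefore, $\cF_\eps^{1/2}$ is a Hilbert norm of $\n-\ein_3$ equivalent to the $H^2$ norm.

For $\n\in\cA$ and $f\in C^\infty(\St)$, with $\sigma$ the area form of $\St$, the degree formula reads
\begin{equation}\label{eq:degree}
\int f(\n)\,q(\n)\dif x=Q(\n)\int_{\St}f\sigma .
\end{equation}
For constant $f$ this is the definition of $Q$. If $f$ has mean zero, then $f\sigma$ is the restriction of $\mathrm{d}\alpha$ for a smooth one-form $\alpha$ on $\R^3$. The integral $\int(\ein_3+\bu)^*\mathrm{d}\alpha$ vanishes for $\bu\in C_c^\infty(\R^2;\R^3)$ by Stokes' theorem, and hence for $\bu\in H^2$ by density. This gives \eqref{eq:degree}.

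The functions $f(\n)=1$ and $f(\n)=1-n_3$ are nonnegative and have integral $4\pi$ over $\St$. Since $2|q(\n)|\le|\nabla\n|^2$, it follows that
\begin{equation}\label{eq:BP}
\int|\nabla\n|^2\dif x\ge8\pi|Q(\n)|,\qquad
\int(1-n_3)|\nabla\n|^2\dif x\ge8\pi|Q(\n)| .
\end{equation}
The first inequality is that of Belavin and Polyakov \cite{BelavinPolyakov1975}.

\subsection{A decomposition into finitely many profiles}\label{sec:profiles}

By \eqref{eq:degree}, the degree can be computed on the set where $n_3\le0$. An $H^2$ bound confines this set to a bounded number of disks.

\begin{proposition}\label{prop:profiles}
Let $0\le\eps\le2$, and let $(\n_k)\subset\cA_{-1}$ be such that $(\n_k-\ein_3)$ is bounded in $H^2$. Along a subsequence, there are maps $\n^1,\dots,\n^J\in\cA$ and points $a_k^1,\dots,a_k^J\in\R^2$ such that $\n_k(a_k^j+\cdot)-\ein_3\rightharpoonup\n^j-\ein_3$ weakly in $H^2$ for each $j$, and
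\begin{equation}\label{eq:profiles}
\sum_{j=1}^JQ(\n^j)=-1,\qquad
\sum_{j=1}^J\cF_\eps(\n^j)\le\liminf_{k\to\infty}\cF_\eps(\n_k).
\end{equation}
\end{proposition}

\begin{proof}
The set $\Sigma_k=\{x:\ n_{k,3}(x)\le0\}$ is nonempty because $Q(\n_k)\neq0$. For $x\in\Sigma_k$, the Sobolev inequality gives
\[
2\le|\n_k(x)-\ein_3|^2\le C\norm{\n_k-\ein_3}_{H^2(B_1(x))}^2 .
\]
Hence a subset of $\Sigma_k$ with mutual distances at least $2$ has at most $N$ points, with $N$ independent of $k$. Choose a maximal such subset $\{x_k^i\}$. The disks $B_2(x_k^i)$ then cover $\Sigma_k$.

Pass to a subsequence on which the number of points is constant and each distance $|x_k^i-x_k^l|$ either stays bounded or tends to infinity. Staying at bounded distance is an equivalence relation, and we keep one point $a_k^j$ from each class. Then, for some fixed $L$,
\begin{equation}\label{eq:cover}
\Sigma_k\subset\bigcup_{j=1}^JB_L(a_k^j),\qquad |a_k^i-a_k^j|\to\infty\quad\text{for }i\ne j .
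\end{equation}
Set $\n_k^j=\n_k(a_k^j+\cdot)$. Along a further subsequence, $\n_k^j-\ein_3$ converges to some $\n^j-\ein_3$ weakly in $H^2$. By Rellich's theorem it also converges locally uniformly and in $H^1_{\mathrm{loc}}$. In particular $\n^j\in\cA$. If $|x|\ge L$, then \eqref{eq:cover} shows that $a_k^j+x\notin\Sigma_k$ for large $k$, so $n_3^j(x)\ge0$.

Take $f\in C^\infty(\St)$ with integral $1$ that vanishes on the closed upper hemisphere. For large $k$ the disks in \eqref{eq:cover} are disjoint, and \eqref{eq:degree} gives
\[
-1=\sum_j\int_{B_L}f(\n_k^j)\,q(\n_k^j)\dif x
\longrightarrow\sum_j\int_{B_L}f(\n^j)\,q(\n^j)\dif x=\sum_jQ(\n^j).
\]
For any fixed $r$, the disks $B_r(a_k^j)$ are also eventually disjoint. The density $e_\eps$ is a sum of squares, so weak lower semicontinuity of the $L^2(B_r)$ norm yields
\[
\sum_j\int_{B_r}e_\eps(\n^j)\dif x
\le\liminf_{k\to\infty}\sum_j\int_{B_r(a_k^j)}e_\eps(\n_k)\dif x
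\le\liminf_{k\to\infty}\cF_\eps(\n_k).
\]
Letting $r\to\infty$ completes the proof.
\end{proof}

\subsection{A binding inequality from a linear bound}\label{sec:binding}

To limit the degrees that can occur in \eqref{eq:profiles}, we prove Theorem~\ref{thm:linear} and then show that $\widehat I_{-1}(\eps)<5\gamma_\eps$.

\subsubsection{The Helmholtz operator on nonnegative functions}

For nonnegative functions, the constant $1$ in $\norm{\nabla v}^2\le\norm{v}\norm{\Delta v}$ can be lowered.

\begin{lemma}\label{la:positive}
If $v\in H^2(\R^2)$ and $v\ge0$, then
\[
\norm{\nabla v}^2\le\frac{\sqrt5}3\,\norm{v}\,\norm{\Delta v}
\qquad\text{and}\qquad
\norm{v}\le\frac32\,\norm{\Delta v+v}.
\]
\end{lemma}

\begin{proof}
By density we may assume that $0\le v\in C_c^\infty(\R^2)$. For $\delta>0$ put
\[
p=\frac{|\nabla v|^2}{v+\delta},\qquad
s=\frac{2\,\nabla v\cdot D^2v\,\nabla v}{|\nabla v|^2}-\Delta v,
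\]
with $s=0$ where $\nabla v=0$. If $\lambda_1,\lambda_2$ are the eigenvalues of $D^2v$, then
\[
s^2\le(\lambda_1-\lambda_2)^2=(\Delta v)^2-4\det D^2v .
\]
As $\int\det D^2v\dif x=0$, we have $\norm{s}\le\norm{\Delta v}$.

The product rule gives $\operatorname{div}(p\nabla v)=p\,(2\Delta v+s-p)$. Consequently
\[
(p-2\Delta v)^2+2\operatorname{div}(p\nabla v)=4(\Delta v)^2+2ps-p^2\le4(\Delta v)^2+s^2 .
\]
Integrating, we find $\norm{p-2\Delta v}^2\le5\norm{\Delta v}^2$. By the Cauchy--Schwarz inequality,
\[
\int\Big(\frac{v}{v+\delta}+2\Big)|\nabla v|^2\dif x=\int v\,(p-2\Delta v)\dif x\le\sqrt5\,\norm{v}\,\norm{\Delta v}.
\]
Since $\nabla v$ vanishes at the zeros of $v$, the left side tends to $3\norm{\nabla v}^2$ as $\delta\downarrow0$. This proves the first inequality. The second follows from it:
\[
\norm{\Delta v+v}^2=\norm{\Delta v}^2-2\norm{\nabla v}^2+\norm{v}^2
\ge\Big(\norm{\Delta v}-\frac{\sqrt5}3\norm{v}\Big)^2+\frac49\norm{v}^2 .\qedhere
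\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Write $v=1-n_3\ge0$ and $\cR=\cR(\n)$. The constraint $|\n|=1$ implies $\n\cdot\Delta\n=-|\nabla\n|^2$. The components of $\cR$ along $\ein_3$ and $\n$ are therefore
\[
\ein_3\cdot\cR=-(\Delta v+v),\qquad \n\cdot\cR=v-|\nabla\n|^2 .
\]
The first identity and Lemma~\ref{la:positive} give $\norm{v}\le\frac32\norm{\cR}$. The second identity and \eqref{eq:BP} then give
\[
8\pi|Q(\n)|\le\int v\,|\nabla\n|^2\dif x=\int v\,(v-\n\cdot\cR)\dif x
\le\Big(\frac94+\frac32\Big)\norm{\cR}^2 .
\]
Thus $\frac12\norm{\cR}^2\ge\frac{16\pi}{15}|Q(\n)|$. Inserting this and the first inequality of \eqref{eq:BP} into \eqref{eq:residual} proves the bound for $\cF_\eps$. The bound for $E_{1/4}$ is the case $\eps=2$, by \eqref{eq:scaling}.
\end{proof}

\subsubsection{A rational trial map}

\begin{proposition}\label{prop:upper}
For every $0\le\eps\le2$ we have $\widehat I_{-1}(\eps)<5\gamma_\eps$.
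\end{proposition}

\begin{proof}
Let $z=x_1+ix_2$, $y=(1+|z|^2)^{-1}$ and $\omega=e^{2\pi i/3}$. We use the identities
\[
|z|^2y=1-y,\qquad |a-\omega b|^2=a^2+ab+b^2\quad(a,b\in\R),
\]
and, for $k\ge2$,
\[
\int y^k\dif x=\frac{\pi}{k-1},\qquad \int(1-y)\,y^k\dif x=\frac{\pi}{k(k-1)} .
\]
Define a smooth map $\bw$ by
\[
w_1+iw_2=2zy^2(y-\omega),\qquad w_3=1-2y^3 .
\]
It takes values in $\St$, because $w_1^2+w_2^2=4y^3(1-y)(1+y+y^2)=1-w_3^2$. Moreover,
\[
\norm{\bw-\ein_3}^2=4\int y^3\dif x=2\pi .
\]
A function $g$ of $t=|z|^2$ satisfies $\Delta g=4(tg''+g')$ and $\Delta(zg)=4z(tg''+2g')$. With $y'=-y^2$, this gives
\[
\Delta w_3=-24y^4(3-4y),\qquad
\Delta(w_1+iw_2)=16zy^3\big[(3y-6y^2)-\omega(1-3y)\big].
\]
Hence
\[
|\Delta\bw|^2=576\,y^8(9-24y+16y^2)+256\,(1-y)\,y^5(1-3y+3y^2-18y^3+36y^4),
\]
and integration term by term yields
\begin{align*}
\norm{\Delta\bw}^2
&=576\pi\Big(\frac97-\frac{24}8+\frac{16}9\Big)
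+256\pi\Big(\frac1{20}-\frac3{30}+\frac3{42}-\frac{18}{56}+\frac{36}{72}\Big)\\
&=\frac{256\pi}7+\frac{256\pi}5<88\pi .
\end{align*}
In particular $\bw\in\cA$. The only preimage of $-\ein_3$ is the origin, where $q(\bw)=-4|1-\omega|^2<0$. Therefore $Q(\bw)=-1$.

Now dilate $\bw$ by the factor $\rho$ given by $\rho^2=\norm{\Delta\bw}/\norm{\bw-\ein_3}$. Using \eqref{eq:BP} and $176<1600/9$, we obtain
\[
\cF_\eps\big(\bw(\cdot/\rho)\big)=\norm{\Delta\bw}\,\norm{\bw-\ein_3}-\frac\eps2\norm{\nabla\bw}^2
<\sqrt{176}\,\pi-4\pi\eps<\frac{40\pi}3-4\pi\eps .
\]
The last expression equals $\frac{16\pi}3+4\pi(2-\eps)$, which is at most $5\gamma_\eps$.
\end{proof}

\subsection{Compactness and attainment}\label{sec:attainment}

The two bounds force one profile to have unit degree, and that profile takes all the energy.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Fix $0\le\eps<2$, write $I=\widehat I_{-1}(\eps)=\widehat I_{1}(\eps)$, and let $(\n_k)\subset\cA_{-1}$ be a minimizing sequence. Then $(\n_k-\ein_3)$ is bounded in $H^2$. Let $\n^1,\dots,\n^J$ be the profiles from Proposition~\ref{prop:profiles}, and put $d_j=Q(\n^j)$. Theorem~\ref{thm:linear} and Proposition~\ref{prop:upper} give
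\begin{equation}\label{eq:count}
\gamma_\eps\sum_j|d_j|\le\sum_j\cF_\eps(\n^j)\le I<5\gamma_\eps .
\end{equation}
Since $\sum_jd_j=-1$, one of the degrees is odd, say $d_1$. If $|d_1|\ge3$, then $\sum_{j\ge2}|d_j|\ge|1+d_1|\ge2$, so that $\sum_j|d_j|\ge5$, contrary to \eqref{eq:count}. Hence $d_1=\pm1$, and so $\cF_\eps(\n^1)\ge I$.

By \eqref{eq:count}, it follows that $\cF_\eps(\n^1)=I$ and that all other profiles have zero energy. They are thus equal to $\ein_3$, which forces $d_1=-1$. So $\n_*:=\n^1$ is a minimizer in $\cA_{-1}$.

Finally, $\n_k(a_k^1+\cdot)-\ein_3\rightharpoonup\n_*-\ein_3$ weakly in $H^2$, and
\[
\cF_\eps\big(\n_k(a_k^1+\cdot)\big)\longrightarrow I=\cF_\eps(\n_*).
\]
Since $\cF_\eps^{1/2}$ is an equivalent Hilbert norm on $H^2$, the convergence is strong. The statements about $E_H$ follow from \eqref{eq:scaling}, because dilations preserve the degree.
\end{proof}

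\begin{remark}
The version with varying parameter \cite[Theorem 2.7]{Li2026} follows at once. By \eqref{eq:residual},
\[
|\cF_{\eps'}-\cF_\eps|\le\frac{|\eps'-\eps|}{2-\eps}\,\cF_\eps\qquad\text{on }\cA .
\]
So if $\eps_k\to\eps<2$, then $\widehat I_{-1}(\eps_k)\to\widehat I_{-1}(\eps)$, and any $(\n_k)\subset\cA_{-1}$ with $\cF_{\eps_k}(\n_k)-\widehat I_{-1}(\eps_k)\to0$ is a minimizing sequence for $\cF_\eps$. Theorem~\ref{thm:existence} applies to it.
\end{remark}

\end{document}
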